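\documentclass[11pt]{article}

\usepackage[margin=2.7cm]{geometry}
\usepackage{amsthm,amsmath,amssymb,mathtools}

\newtheorem{THM}{Theorem}
\newtheorem{LEM}[THM]{Lemma}
\newtheorem{COR}[THM]{Corollary}
\newtheorem{PROB}[THM]{Problem}

\newcommand{\N}{\mathbb{N}}
\newcommand{\sub}{\subseteq}
\newcommand{\sm}{\smallsetminus}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\co}[1]{\overline{#1}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\one}{\mathbf{1}}

\title{Branch-Width Reduces to Weighted Trisection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We show that a graph or hypergraph can be given a branch-decomposition of width $<k$ in polynomial time, provided that for each of polynomially many vertex weightings we can cover it by the lighter sides of three separations of order $<k$. Nothing is lost in this reduction, so it preserves both optimality and approximation ratios. We deduce that an optimal branch-decomposition, and a weight function deciding a tangle of maximum order, can be computed in polynomial time for graphs given with a layout of bounded mim-width, and in fixed-parameter time with respect to clique-width. We also show that carving-width can be computed in polynomial time for graphs of bounded clique-width, and in fixed-parameter time with respect to tree-width.
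\end{abstract}

\section{Introduction}

The duality theorem of Robertson and Seymour~\cite{GMX} says that, for $k\ge3$, a graph has either a tangle of order $k$ or a branch-decomposition of width $<k$, and never both. A tangle chooses a `small' side of every separation of order $<k$ so that no three small sides cover the graph. A branch-decomposition shows that no such choice is possible: however its separations are oriented, some node of its tree displays three small sides that cover the graph. Let us call such a triple of separations a \emph{trisection}.

As an example, we might put weights on the vertices and declare the lighter side of each separation to be small. A branch-decomposition of width $<k$ then provides a trisection of order $<k$ which is \emph{balanced}, in that each of its small sides weighs no more than the side opposite to it. Elbracht, Kneip and Teegen~\cite{EKT} proved that every tangle of a graph arises from vertex weights in this way; see~\cite{ABJKW,DEJ} for subsequent work on such weights. Together with the duality theorem this gives a converse: if every weighting has a balanced trisection of order $<k$, then the branch-width is $<k$.

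This argument does not say how to find the decomposition. It refers to all weightings at once, and the trisections chosen for different weightings may cross each other arbitrarily. On the other hand a trisection is a much simpler object than a branch-decomposition. It is merely a colouring of the vertices with a constant number of colours, subject to a condition on each edge and to six linear inequalities. This suggests the following question.

\begin{PROB}\label{prob:main}
Suppose that we can find, for any given weighting of the vertices of a graph $G$, a balanced trisection of order $<k$. Can we then find a branch-decomposition of $G$ of width $<k$ in polynomial time?
\end{PROB}

Building decompositions from balanced separations is a classical technique, but it costs a constant factor in the width. The algorithms of Robertson and Seymour~\cite{GMXIII} and of Oum and Seymour~\cite{OSapprox} lose a factor of about $3$, and the local improvement method of Fomin and Korhonen~\cite{FK} loses a factor of $2$.

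Exact algorithms have needed other ideas. Branch-width is NP-hard in general~\cite{ST}, and remains so for split graphs and for bipartite graphs~\cite{KKM}. It is fixed-parameter tractable with respect to the width itself~\cite{BT,KO}. Where the width is unbounded, polynomial algorithms have been found for one class at a time. Seymour and Thomas~\cite{ST} gave one for planar graphs. Kloks, Kratochv\'il and M\"uller~\cite{KKM} gave one for interval graphs, and stated that their method extends to permutation and trapezoid graphs. Mazoit~\cite{Mazoit} dealt with circular-arc graphs, and Paul and Telle~\cite{PT} with chordal graphs given with a clique tree that has polynomially many subtrees.

In this paper we answer Problem~\ref{prob:main} affirmatively, for all graphs and hypergraphs. Our algorithm is deterministic, and its running time is polynomial with $k$ as part of the input. It asks only for trisections of $G$ itself, for polynomially bounded weights, and it makes no assumption on how these trisections are chosen. Thus every exact or approximate algorithm for balanced trisections, on any class of graphs, yields an algorithm for branch-width on that class with the same guarantee.

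As a consequence, branch-width can be computed in polynomial time for graphs given with a layout of bounded mim-width. These include the interval, permutation, trapezoid and circular-arc graphs mentioned above, and many further classes. We also find that branch-width is fixed-parameter tractable with respect to clique-width. As far as we know, not even a polynomial algorithm for graphs of bounded clique-width was available before.

In Section~\ref{sec:main} we give the formal definitions and prove our main theorem. In Section~\ref{sec:classes} we derive the algorithms for mim-width and clique-width. In Section~\ref{sec:carving} we turn to carving-width, the analogue of branch-width for edge cuts.

\section{Weighted trisections}\label{sec:main}

Throughout this section $G=(V,E)$ is a finite graph or hypergraph with $n\ge1$ vertices, none of them isolated, and $m\ge2$ edges. Parallel edges are allowed. A \emph{separation} of $G$ is a pair $(A,B)$ with $A\cup B=V$ such that every edge is included in $A$ or in $B$. Its \emph{order} is $\abs{A\cap B}$. A \emph{trisection} consists of three separations $(A_1,B_1),(A_2,B_2),(A_3,B_3)$, not necessarily distinct, such that every edge is included in some $A_i$. Its \emph{order} is the largest of their orders. A \emph{$k$-tangle} is a set of separations of order $<k$ which contains exactly one of $(A,B)$ and $(B,A)$ for each such separation, and which includes no trisection.

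Given $w\colon V\to\N$, write $w(U)\coloneqq\sum_{u\in U}w(u)$. The function $w$ \emph{decides} a $k$-tangle if that tangle consists of the separations $(A,B)$ of order $<k$ with $w(A)<w(B)$. A trisection is \emph{$w$-balanced} if $w(A_i)\le w(B_i)$ for $i=1,2,3$. Let $t(w)$ be the least order of a $w$-balanced trisection.

For $X\sub E$ let $\co X\coloneqq E\sm X$, let $V(X)$ be the union of the edges in $X$, and call $\lambda(X)\coloneqq|V(X)\cap V(\co X)|$ the \emph{order} of $X$. A \emph{branch-decomposition} of $G$ is a tree with leaf set $E$ whose other nodes have degree $3$. Each edge of this tree defines a bipartition $\{X,\co X\}$ of $E$, and the \emph{width} of the decomposition is the largest $\lambda(X)$ that arises. The \emph{branch-width} of $G$ is the least possible width.

We write $\beta(G)$ for the maximum of the branch-width and the largest size of an edge. For a simple graph that is not a forest of stars, $\beta(G)$ is just the branch-width. The same holds for any hypergraph after we remove from its edges all vertices that lie in only one edge, which does not change $\lambda$. The following facts are easy and well known.

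\begin{LEM}\label{lem:easy}
There is no $k$-tangle with $k>\beta(G)$. A function $w\colon V\to\N$ decides a $k$-tangle if and only if $t(w)\ge k$. In particular $t(w)\le\beta(G)$ for every $w$.
\end{LEM}

\begin{proof}
Suppose that $\tau$ is a $k$-tangle with $k>\beta(G)$. In an optimal branch-decomposition, direct the tree edge defining $\{X,\co X\}$ towards $\co X$ if $(V(X),V(\co X))\in\tau$. Some node is a sink. If it has degree $3$, it displays a trisection in $\tau$. If it is a leaf $e$, then $\tau$ contains $(V(E\sm\{e\}),e)$, and together with either of $(e,V)$ and $(V,e)$ this yields a trisection in $\tau$.

If $w$ decides a $k$-tangle, then this tangle would include any $w$-balanced trisection of order $<k$, so $t(w)\ge k$. Conversely, let $t(w)\ge k$. Then no separation $(A,B)$ of order $<k$ has $w(A)=w(B)$, since $(A,B)$ and $(B,A)$ would yield a balanced trisection. So those with $w(A)<w(B)$ form a $k$-tangle.
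\end{proof}

We can now state our main theorem.

\begin{THM}\label{thm:main}
There is a deterministic polynomial-time algorithm which, given $G$ and $k\ge1$, makes at most $18knm$ queries, each consisting of a function $w\colon V\to\{0,\dots,9kn\}$, and which has the following property. If every query $w$ is answered with a $w$-balanced trisection of order $<k$, then $\beta(G)<k$ and the algorithm returns a branch-decomposition of $G$ of width $<k$.
\end{THM}

The proof will run as follows. We pretend that $G$ has a $k$-tangle and try to learn a weight function deciding it. Each balanced trisection shows that our current weights misjudge one of three separations. If we knew which one, we could correct the weights, and after $9kn$ corrections we would reach an explicit contradiction. As we do not know, we have to follow all three possibilities, which seems to lead to $3^{9kn}$ cases. The main point is that after each round these cases can be uncrossed into fewer than $2m$ cases, arranged in a tree, without losing the progress made in any of them. When all cases have become contradictory, we assemble the contradictions into a branch-decomposition.

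If $k>n$, then any branch-decomposition will do. If some edge $e$ has at least $k$ vertices, we query its indicator function $\one_e$. This query cannot be answered, because $e\sub A_i$ and $\one_e(A_i)\le\one_e(B_i)$ imply $e\sub A_i\cap B_i$. So we assume from now on that $k\le n$ and that every edge has fewer than $k$ vertices.

Let $S\coloneqq\{X\sub E\mid\lambda(X)<k\}$. This set is closed under complements and contains $\emptyset$ and all singletons. Write $E[U]$ for the set of edges included in $U\sub V$, and note that $E[A],E[B]\in S$ for every separation $(A,B)$ of order $<k$. The function $\lambda$ is symmetric and submodular, so that
\begin{align}
\lambda(X\cap Y)+\lambda(X\cup Y)&\le\lambda(X)+\lambda(Y),\label{eq:sub}\\
\lambda(X\sm Y)+\lambda(Y\sm X)&\le\lambda(X)+\lambda(Y).\label{eq:posi}
\end{align}

A \emph{derivation} from a set $\sigma\sub S$ is a sequence of sets in $S$, each of which lies in $\sigma$, or has at most one element, or is included in the union of two earlier sets, which may be equal. To \emph{derive} $X$ from $\sigma$ means to compute such a sequence containing $X$. The idea is that a tangle for which the sets in $\sigma$ are small must regard all derived sets as small too, so that a derivation of $E$ is a contradiction. These rules are essentially those defining the loose tangles of Oum and Seymour~\cite{OStest}.

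We begin with the correction of weights. For a sequence $(A_1,B_1),\dots,(A_r,B_r)$ of separations of order $<k$ put
\[ \chi_i\coloneqq\one_{B_i}-\one_{A_i}\qquad\text{and}\qquad w_i(v)\coloneqq\max\{0,\ \chi_1(v)+\dots+\chi_i(v)\}, \]
with $w_0=0$. We call the sequence a \emph{history} if $w_{i-1}(A_i)\ge w_{i-1}(B_i)$ for all $i$. Its \emph{weight function} is $w_r$, and its \emph{assumptions} are the sets $\co{E[B_i]}$.

The next lemma combines two known arguments. One is the potential argument used for the perceptron and for regret matching~\cite{HM,Novikoff}. The other is the inequality at the heart of~\cite{EKT}, which appears as~\eqref{eq:cross} below.

\begin{LEM}\label{lem:history}
From the assumptions of a history of length $T\coloneqq9kn$ we can derive $E$ in polynomial time.
\end{LEM}

\begin{proof}
For every vertex $v$ we have $0\le w_i(v)\le\abs{w_{i-1}(v)+\chi_i(v)}$. Hence, in the Euclidean norm,
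\[ \|w_i\|^2\le\|w_{i-1}\|^2+2\bigl(w_{i-1}(B_i)-w_{i-1}(A_i)\bigr)+n\le\|w_{i-1}\|^2+n. \]
Thus $\|w_T\|^2\le Tn=9kn^2$, and the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:weight}
w_T(U)\le\frac T3\sqrt{\frac{\abs U}{k}}\qquad\text{for all }U\sub V.
\end{equation}

Now give each entry of the history multiplicity $1$. As long as there are two entries $(A,B)$ and $(C,D)$ for which the separation $(A\cup C,B\cap D)$ has order $<k$, replace them with that separation and add their multiplicities. In each such step we derive the set $\co{E[B\cap D]}=\co{E[B]}\cup\co{E[D]}$. We end with separations $(C_1,D_1),\dots,(C_p,D_p)$ of order $<k$ whose multiplicities $x_1,\dots,x_p$ sum to $T$, and we have derived every $\co{E[D_a]}$. Put $\psi_a\coloneqq\one_{D_a}-\one_{C_a}$ and $U_a\coloneqq C_a\cap D_a$. Since $\psi_a\le\chi_i$ whenever the $i$-th entry was merged into $(C_a,D_a)$, we have pointwise
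\begin{equation}\label{eq:dominate}
\sum_a x_a\psi_a\le\sum_i\chi_i\le w_T.
\end{equation}

Let $a\ne b$. The orders of $(C_a\cup C_b,D_a\cap D_b)$ and $(C_a\cap C_b,D_a\cup D_b)$ add up to $\abs{U_a}+\abs{U_b}\le2k-2$, and the first of them is at least $k$. Counting the contribution of each vertex, we find
\begin{equation}\label{eq:cross}
\psi_a(U_b)+\psi_b(U_a)=\abs{(C_a\cup C_b)\cap D_a\cap D_b}-\abs{C_a\cap C_b\cap(D_a\cup D_b)}\ge2.
\end{equation}
As $\psi_a(U_a)=0$, it follows from \eqref{eq:cross}, \eqref{eq:dominate} and \eqref{eq:weight} that
\[ T^2-\sum_ax_a^2\le\sum_{a,b}x_ax_b\,\psi_a(U_b)\le\sum_bx_b\,w_T(U_b)<\frac{T^2}3. \]
Therefore $x_a>2T/3$ for some $a$.

Any vertex $v\in D_a\sm C_a$ would satisfy $w_T(v)\ge x_a-(T-x_a)>T/3$ by~\eqref{eq:dominate}, contrary to~\eqref{eq:weight}. So $D_a=U_a$ has fewer than $k$ vertices, and all subsets of $E[D_a]$ lie in $S$. We can thus derive $E[D_a]$ by adding one edge at a time. Having already derived its complement, we obtain $E$.
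\end{proof}

Next we organise our case distinctions. A \emph{frame} is a set $\cL\sub S$ of non-empty sets such that $E\in\cL$ and any two members of $\cL$ are disjoint or comparable by inclusion. A frame has at most $2m-1$ members. Its \emph{cases} are the sets
\[ \sigma_Q\coloneqq\{\co Q\}\cup\{R\in\cL\mid R\subsetneq Q\}\qquad\text{for }Q\in\cL. \]
Informally, $\sigma_Q$ is the case that $Q$ is a minimal big member of $\cL$.

The following lemma is what keeps the number of cases small. Its proof cuts a tree along a separation, as is familiar from lean tree-decompositions~\cite{BD} and from~\cite{FK}, but it does so without forgetting anything that the old tree recorded. A different polynomial-time uncrossing procedure for set systems is due to Karzanov~\cite{Karzanov}.

\begin{LEM}\label{lem:uncross}
Given a frame $\cL$ and a set $F\sub S$, we can compute in polynomial time a frame $\cL'$ and, from each case of $\cL'$, a derivation which contains all the sets of some case of $\cL$ as well as one of $X$ and $\co X$ for every $X\in F$.
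\end{LEM}

\begin{proof}
We work with bipartitions $\{X,\co X\}$ of $E$. The \emph{corners} of two bipartitions are the four intersections of a side of one with a side of the other. The two \emph{cross} if all their corners are non-empty, and are \emph{nested} otherwise. If $N$ is a set of pairwise nested bipartitions of order $<k$, then their non-empty sides avoiding some fixed edge form a frame together with $E$. In particular $\abs N\le2m$.

We shall use the `fish lemma' (see~\cite{DHL}): if $\{R,\co R\}$ is nested with each of two crossing bipartitions, then it is nested with the bipartition defined by any of their corners. Indeed, each of the two has a side that includes $R$ or $\co R$. These two sides do not cover $E$, so they both include $R$, say. Then $R$ is included in one corner and disjoint from the others.

To \emph{split} a bipartition $\{Z,\co Z\}$ of order $<k$ means to replace it with $\{Z_1,\co{Z_1}\}$ and $\{Z_2,\co{Z_2}\}$, where $Z_1,Z_2\in S$ partition $Z$. From any choice of one side of each of the two new bipartitions we can derive a side of the old one in one step: we get $Z$ if $Z_1$ and $Z_2$ were chosen, and $\co Z$ otherwise.

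We claim that a nested set $N$ together with one further bipartition, all of order $<k$, can be turned into a nested set by at most $\abs N$ splittings. Consider the graph on the current set of bipartitions in which two are adjacent if they cross. Initially it has at most $\abs N$ edges, and each of its components is a star. We shall preserve the latter property, and lose at least one edge for each splitting. (If a bipartition is created twice we keep one copy, which only deletes a vertex of this graph.)

Take a component with centre $\{C,\co C\}$ and leaves $\{Q_i,\co{Q_i}\}$ for $i=1,\dots,r$, where $r\ge1$. All our new bipartitions will be defined by corners of the centre and a leaf. By the fish lemma they are nested with everything outside this component.

Suppose first that for some $i$ both corners within one side of the centre lie in $S$, say $C\cap Q_i$ and $C\sm Q_i$. Split the centre into these two sets. The new bipartitions are nested with each other and with $\{Q_i,\co{Q_i}\}$. Every other leaf has a side included in $Q_i$ or in $\co{Q_i}$. That side is disjoint from one of the two new sets, so the leaf crosses at most one of the new bipartitions. Hence all components are still stars, and we have lost an edge.

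Suppose now that there is no such $i$. By~\eqref{eq:sub} and~\eqref{eq:posi}, each of the two pairs of opposite corners of the centre and a leaf has a member in $S$. These two members partition a side of the centre or of the leaf, and by assumption it is a side of the leaf. So we may name the sides such that
\[ Q_i\cap C\in S\quad\text{and}\quad Q_i\sm C\in S\qquad\text{for all }i. \]
There are no $i,j$ with $Q_i\cup Q_j=E$. Otherwise the two differences of $Q_i\cap C$ and $Q_j\cap C$ would be $C\sm Q_j$ and $C\sm Q_i$. By~\eqref{eq:posi} one of them would lie in $S$, and we would be in the previous situation. Since the leaves are nested, it follows that any two of the $Q_i$ are disjoint or comparable. The same is then true of all the sets $Q_i\cap C$, $Q_i\sm C$ and $C$. So by splitting every $Q_i$ into $Q_i\cap C$ and $Q_i\sm C$ we remove all $r$ edges of the component and create none. This proves the claim.

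Starting from the empty set, use the claim to insert the bipartitions $\{X,\co X\}$ with $X\in\cL\cup F$ one after the other. Let $N$ be the final nested set, and $\cL'$ a frame obtained from $N$ as above. From a case $\sigma_{Q'}$ of $\cL'$ we can derive a side of every member of $N$, because every $R\in\cL'$ satisfies $R\subsetneq Q'$ or $R\sub\co{Q'}$ or $\co R\sub\co{Q'}$. Going backwards through the splittings, of which there are at most $2m\abs{\cL\cup F}$, we then derive $X$ or $\co X$ for every $X\in\cL\cup F$. We also derive $\co E=\emptyset$. Let $Q$ be a minimal member of $\cL$ for which $\co Q$ has been derived. Then every $R\in\cL$ with $R\subsetneq Q$ has been derived, so our derivation contains all of $\sigma_Q$.
\end{proof}

It remains to turn derivations into trees. A \emph{hierarchy} on $X\in S$ is a rooted tree whose nodes are sets in $S$, with root $X$, in which every node other than a leaf has two non-empty children that partition it. It has fewer than $2m$ nodes. It is a hierarchy \emph{over} $\sigma\sub S$ if each leaf has at most one element or is included in a member of $\sigma$. A hierarchy on $E$ over the empty set becomes a branch-decomposition of width $<k$ when we suppress its root.

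Suppose that $W\sub E$ satisfies $P\cap W\in S$ for all nodes $P$ of a hierarchy on $X$ over $\sigma$. Then we can \emph{restrict} this hierarchy to $W$: the set $X\cap W$ and the distinct non-empty sets $P\cap W$ form a hierarchy on $X\cap W$ over $\sigma$. Our next lemma is a form of the exactness argument of~\cite{GMX}; compare also~\cite{OStest}.

\begin{LEM}\label{lem:hierarchy}
Given a derivation of $E$ from $\sigma\sub S$, we can compute a hierarchy on $E$ over $\sigma$ in polynomial time.
\end{LEM}

\begin{proof}
For each set $Z$ of the derivation in turn we compute a hierarchy over $\sigma$ on some superset of $Z$. If $Z\in\sigma$ or $\abs Z\le1$, a single node will do. Otherwise we already have hierarchies on sets $X$ and $Y$ with $Z\sub X\cup Y$.

Choose $Z'$ of minimum order with $Z\sub Z'\sub X\cup Y$. Then $Z'\in S$. Every node $P$ of either hierarchy has $\lambda(P\cup Z')\ge\lambda(Z')$, and hence $\lambda(P\cap Z')\le\lambda(P)$ by~\eqref{eq:sub}. After restricting both hierarchies to $Z'$ we may thus assume that $X\cup Y=Z'$.

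Now choose $W$ of minimum order with $X\sm Y\sub W\sub X$. For $P\sub X$ we have $\lambda(P\cup W)\ge\lambda(W)$, and so $\lambda(P\cap W)\le\lambda(P)$ by~\eqref{eq:sub}. For $P\sub Y$ we have $\lambda(W\sm P)\ge\lambda(W)$, and so $\lambda(P\sm W)\le\lambda(P)$ by~\eqref{eq:posi}. We can therefore restrict the first hierarchy to $W$ and the second to $\co W$. Their new roots $W$ and $Y\sm W$ partition $Z'$. If both are non-empty we make them the children of $Z'$, and otherwise one of them is $Z'$ already.

Both $Z'$ and $W$ can be found in polynomial time by submodular function minimisation~\cite{GLS}.
\end{proof}

\begin{LEM}\label{lem:cases}
Given a frame $\cL$ and a derivation of $E$ from each of its cases, we can compute a branch-decomposition of $G$ of width $<k$ in polynomial time.
\end{LEM}

\begin{proof}
List $\cL$ as $Q_1,\dots,Q_r$ in order of non-increasing size, so that $Q_1=E$. For $i=1,\dots,r+1$ we construct a hierarchy on $E$ over $\{Q_i,\dots,Q_r\}$. For $i=1$ we take a single node, and for $i=r+1$ we obtain the desired branch-decomposition.

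Suppose we have such a hierarchy for some $i\le r$. Call a leaf \emph{bad} if it has at least two elements and is included in none of $Q_{i+1},\dots,Q_r$. If no leaf is bad we can proceed to $i+1$. Otherwise let $L$ be a bad leaf, and note that $L\sub Q_i$. Let $\sigma$ consist of $Q_{i+1},\dots,Q_r$ and all the leaves other than $L$.

From $\sigma$ we can derive all the nodes disjoint from $L$, working upwards from the leaves. We can then derive the complements of the nodes on the path from $E$ down to $L$: we have $\co E=\emptyset$, and the complement of any later node is the union of its sibling and the complement of its parent. In this way we derive $\co L$, and hence its subset $\co{Q_i}$. All other members of the case $\sigma_{Q_i}$ lie in $\sigma$. Appending the given derivation for that case, we derive $E$ from $\sigma$.

Lemma~\ref{lem:hierarchy} now yields a hierarchy on $E$ over $\sigma$, which is again a hierarchy over $\{Q_i,\dots,Q_r\}$. Each of its bad leaves is included in a bad leaf of the old hierarchy other than $L$. So the union of the bad leaves has become smaller, and after at most $m$ repetitions there are none left.
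\end{proof}

We now have all the ingredients for our main theorem.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The algorithm runs for $T=9kn$ rounds. After $r$ rounds it holds a frame and, for each case $\sigma$ of that frame, a history of length $r$ together with a derivation of all its assumptions from $\sigma$. We start with the frame $\{E\}$ and the empty history.

To perform a round, query the weight function of the history of each case of the current frame $\cL$. Let $F$ consist of the sets $E[A]$ for all separations $(A,B)$ in the trisections returned. Apply Lemma~\ref{lem:uncross} to $\cL$ and $F$ to obtain the next frame $\cL'$.

Consider a case $\sigma'$ of $\cL'$. From $\sigma'$ we have derived some case $\sigma$ of $\cL$, and so we can go on to derive the assumptions of the history of $\sigma$. Let $w$ be the weight function of that history, and let $(A_1,B_1),(A_2,B_2),(A_3,B_3)$ be the trisection returned for it. For each $i$ we have also derived $E[A_i]$ or $\co{E[A_i]}$ from $\sigma'$. If we have derived both $E[A_1]$ and $E[A_2]$, then we can derive
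\[ \co{E[A_3]}\sub E[A_1]\cup E[A_2]. \]
So in any event we obtain $\co{E[A_i]}$ for some $i$. Since $w(B_i)\ge w(A_i)$, appending $(B_i,A_i)$ to the history of $\sigma$ gives a history of length $r+1$, and its new assumption is $\co{E[A_i]}$. We assign this history to $\sigma'$.

Each round makes fewer than $2m$ queries, all with values at most $T$. As $\abs{\cL\cup F}\le8m$, the maximum length of a stored derivation grows by only $O(m^2)$ per round. So all the rounds together take polynomial time. After the last round, Lemma~\ref{lem:history} lets us derive $E$ from every case of the final frame, and Lemma~\ref{lem:cases} yields a branch-decomposition of width $<k$. Since all edges have fewer than $k$ vertices, $\beta(G)<k$.
\end{proof}

\begin{COR}\label{cor:approx}
Suppose that a subroutine finds, for every $w\colon V\to\N$, a $w$-balanced trisection of $G$ of order at most $\alpha\cdot t(w)$. Then we can compute a branch-decomposition of $G$ of width at most $\alpha\cdot\beta(G)$, using polynomial time and polynomially many calls with polynomially bounded weights. If $\alpha=1$, we also obtain a weight function deciding a tangle of the maximum order $\beta(G)$.
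\end{COR}

\begin{proof}
Run the algorithm of Theorem~\ref{thm:main} for $k=1,2,\dots$, and abandon a run as soon as the subroutine returns a trisection of order at least $k$. Let $k\le n+1$ be the first value for which the run is completed. Then we have a decomposition of width at most $k-1$, and $1\le\beta(G)\le k-1$. The last query $w$ of the preceding run satisfies
\[ k-1\le\alpha\cdot t(w)\le\alpha\cdot\beta(G) \]
by Lemma~\ref{lem:easy}. If $\alpha=1$ it follows that $t(w)=\beta(G)$, so by the same lemma $w$ decides a tangle of maximum order.
\end{proof}

Let us close this section by noting that Lemmas~\ref{lem:uncross}, \ref{lem:hierarchy} and~\ref{lem:cases} use only that $\lambda$ is symmetric and submodular and that sets with at most one element lie in $S$. They thus hold for matroids as well. The vertices of $G$ are needed for Lemma~\ref{lem:history}.

\section{Mim-width and clique-width}\label{sec:classes}

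In this section $G=(V,E)$ is a simple graph with $n$ vertices and at least two edges. We discard any isolated vertices. A \emph{layout} of $G$ is a rooted binary tree with leaf set $V$. For a node $x$ let $V_x$ be the set of leaves below $x$. The \emph{neighbourhood number} of the layout is
\[ \nu\coloneqq\max_x\,\abs{\{N(U)\sm V_x\mid U\sub V_x\}}, \]
where $N(U)$ is the set of vertices with a neighbour in $U$. Its binary logarithm is the boolean-width of the layout, introduced by Bui-Xuan, Telle and Vatshelle~\cite{BTV}. The \emph{mim-width} of the layout~\cite{Vatshelle} is the maximum over all $x$ of the size of an induced matching in the bipartite graph formed by the edges between $V_x$ and $V\sm V_x$. Neither parameter bounds the branch-width: in a complete graph every layout has $\nu=2$ and mim-width $1$.

\begin{THM}\label{thm:layout}
Given $G$ and a layout with neighbourhood number $\nu$, we can compute an optimal branch-decomposition of $G$, and a weight function deciding a tangle of maximum order in $G$, in time $(\nu n)^{O(1)}$.
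\end{THM}

By Corollary~\ref{cor:approx} all we need is an algorithm for balanced trisections. This is a routine instance of the dynamic programming over neighbourhoods developed in~\cite{BTV}.

\begin{LEM}\label{lem:dp}
Given such a layout and $w\colon V\to\N$, we can compute a $w$-balanced trisection of order $t(w)$ in time polynomial in $\nu$, $n$ and $w(V)$.
\end{LEM}

\begin{proof}
We encode three pairs $(A_i,B_i)$ with $A_i\cup B_i=V$ as a colouring $c\colon V\to\{-1,0,1\}^3$, where $A_i=\{v\mid c_i(v)\le0\}$ and $B_i=\{v\mid c_i(v)\ge0\}$. They form a trisection if and only if for every edge $uv$
\begin{itemize}
\item there is no $i$ with $\{c_i(u),c_i(v)\}=\{-1,1\}$, and
\item there is an $i$ with $c_i(u)\le0$ and $c_i(v)\le0$.
\end{itemize}
Call a colouring of $V_x$ \emph{valid} if these conditions hold for all edges inside $V_x$. Its \emph{signature} consists of the set $N(U)\sm V_x$ for each of its $27$ colour classes $U$, together with the six numbers
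\[ \abs{\{v\in V_x\mid c_i(v)=0\}}\quad\text{and}\quad\sum_{v\in V_x}w(v)c_i(v)\qquad\text{for }i=1,2,3. \]
There are at most $\nu^{27}(n+1)^3(2w(V)+1)^3$ signatures at each node. At the root the six numbers are $\abs{A_i\cap B_i}$ and $w(B_i)-w(A_i)$. So it suffices to compute, for each node, one valid colouring of every signature that occurs.

This is trivial at a leaf. At a node $x$ with children $y$ and $z$ we combine every stored colouring of $V_y$ with every stored colouring of $V_z$, discard the invalid results, and keep one of each signature. To see that no signature is missed, take a valid colouring of $V_x$ and replace its restriction to $V_y$ with the stored colouring of the same signature. Each vertex outside $V_y$ sees the same set of colours on its neighbours in $V_y$ as before. Hence the colouring of $V_x$ remains valid and keeps its signature. Doing the same for $V_z$ leads to one of the combinations we tried.
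\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:layout}]
Apply Corollary~\ref{cor:approx} with $\alpha=1$ and the subroutine from Lemma~\ref{lem:dp}. This gives the weight function and a branch-decomposition of width at most $\beta(G)$. The latter is optimal unless $G$ is a forest of stars. In that case any branch-decomposition which keeps each star in a subtree of its own is optimal.
\end{proof}

Recall that the \emph{rank-width} of $G$ is the least $r$ for which $G$ has a layout such that all the adjacency matrices between $V_x$ and $V\sm V_x$ have rank at most $r$ over $\mathrm{GF}(2)$. It is at most the clique-width of $G$; see~\cite{OSapprox} for this fact and for the definition of clique-width.

\begin{COR}\label{cor:classes}
An optimal branch-decomposition of $G$, and a weight function deciding a tangle of maximum order, can be computed
\begin{enumerate}
\item[\rm(i)] in time $n^{O(\mu)}$, given a layout of mim-width $\mu$;
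\item[\rm(ii)] in time $2^{O(c)}n^{O(1)}$, given a clique-width expression with $c$ labels;
\item[\rm(iii)] in time $2^{O(r^2)}n^{O(1)}$, where $r$ is the rank-width of $G$, given only $G$.
\end{enumerate}
In particular, branch-width is fixed-parameter tractable with respect to clique-width.
\end{COR}

\begin{proof}
We recall the standard bounds on $\nu$ from~\cite{BV,BTV}. Let $U\sub V_x$ be minimal with a given set $N(U)\sm V_x$. Then each vertex of $U$ has a neighbour outside $V_x$ that has no other neighbour in $U$. These edges form an induced matching of size $\abs U$ in the bipartite graph between $V_x$ and $V\sm V_x$. So $\nu\le(n+1)^\mu$, which gives~(i).

A clique-width expression defines a layout in which vertices of $V_x$ with the same current label have the same neighbours outside $V_x$. So $\nu\le2^c$, which gives~(ii).

For (iii), the algorithm of~\cite{OSapprox} finds in time $2^{O(r)}n^{O(1)}$ a layout in which all the ranks are at most $s\coloneqq3r+1$. An induced matching corresponds to an identity submatrix, so every set $N(U)\sm V_x$ is the union of the supports of at most $s$ rows. As the row space has at most $2^s$ elements, one of them zero, we have $\nu\le2^{s^2}$.
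\end{proof}

Belmonte and Vatshelle~\cite{BV} showed how to obtain layouts of bounded mim-width from the usual representations of interval, circular-arc, permutation, circular permutation and convex graphs. They did the same, for each fixed $d$, for $d$-trapezoid graphs, circular $d$-trapezoid graphs, $d$-polygon graphs, graphs of Dilworth number $d$, and complements of $d$-degenerate graphs. Given such a representation, Corollary~\ref{cor:classes} thus computes the branch-width in polynomial time in each of these classes.

\section{Carvings}\label{sec:carving}

Let $G=(V,E)$ now be a loopless multigraph with at least three vertices, none of them isolated. The \emph{order} of a set $U\sub V$ is the number of edges with exactly one end in $U$. A \emph{carving} of $G$ is a tree with leaf set $V$ whose other nodes have degree $3$, and its \emph{width} is the largest order of the set of leaves on one side of a tree edge. The least width of a carving is the \emph{carving-width} of $G$. Seymour and Thomas~\cite{ST} proved that computing it is NP-hard in general but polynomial for planar graphs. It is also fixed-parameter tractable with respect to the width itself~\cite{TSB}. Since it is at least the maximum degree, however, it is unbounded even on trees.

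\begin{THM}\label{thm:carving}
An optimal carving of a multigraph of tree-width $d$ can be computed in time $2^{O(d)}\abs E^{O(1)}$. For every fixed $c$, an optimal carving of a simple graph of clique-width at most $c$ can be computed in polynomial time.
\end{THM}

Given $w\colon E\to\N$, let $\hat w(v)$ be the total weight of the edges at $v$. We call a partition of $V$ into three possibly empty parts \emph{$w$-balanced} if each part $U$ has $\hat w(U)\le\hat w(V)/2$. Its \emph{order} is the largest order of a part. For carvings our main theorem takes the following form.

\begin{LEM}\label{lem:carving}
If $G$ has carving-width $<k$, then every $w\colon E\to\N$ admits a $w$-balanced partition of order $<k$. Conversely, given such partitions for polynomially many adaptively chosen $w$ with polynomially bounded values, we can compute a carving of width $<k$ in polynomial time.
\end{LEM}

\begin{proof}
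Direct each edge of a carving of width $<k$ away from a side of weight at most $\hat w(V)/2$. Since $\hat w(v)\le\hat w(V)/2$ for all $v$, we can do this so that no leaf is a sink. Any sink then displays the desired partition.

For the converse, consider the hypergraph $G^*$ with vertex set $E$ that has, for each $v\in V$, an edge consisting of the edges of $G$ at $v$. Its branch-decompositions are the carvings of $G$, with the same widths. For $U\sub V$ let $A$ be the set of edges of $G$ meeting $U$, and $B$ the set of those meeting $V\sm U$. Then $(A,B)$ is a separation of $G^*$ of the same order as $U$, and
\[ \hat w(V\sm U)-\hat w(U)=2\bigl(w(B)-w(A)\bigr). \]
So every $w$-balanced partition of $V$ gives a $w$-balanced trisection of $G^*$ of the same order, and we can apply Theorem~\ref{thm:main} to $G^*$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:carving}]
It suffices to find $w$-balanced partitions of minimum order for polynomially bounded $w$. We can then run the algorithm of Lemma~\ref{lem:carving} for $k=1,2,\dots$, and by that lemma it succeeds precisely when $k$ exceeds the carving-width. We view partitions as colourings with three colours, and have to determine which values the orders and weights of the three colour classes can take together.

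For the first assertion, compute a rooted tree-decomposition of width $O(d)$ in time $2^{O(d)}\abs E^{O(1)}$, as in~\cite{GMXIII}. Assign each vertex and each edge of $G$ to one bag containing it. For every node and every colouring of its bag, record the possible contributions to our six numbers of the vertices and edges assigned to that node or below it. These tables have $2^{O(d)}\abs E^{O(1)}$ entries. The table of a node is obtained by adding to the node's own contribution, for one child after another, the entries whose colourings agree with its own on the common vertices of the two bags.

For the second assertion, compute a layout in which all the ranks are at most $3c+1$, as in the proof of Corollary~\ref{cor:classes}. Each $V_x$ falls into at most $2^{3c+1}$ classes of vertices with the same neighbours outside $V_x$. Let the signature of a colouring of $V_x$ record, for each colour, its weight, its number of vertices in each class, and the number of edges inside $V_x$ with exactly one end of that colour. For fixed $c$ there are polynomially many signatures. If $x$ has children $y$ and $z$, then each class of $V_x$ is a union of classes of $V_y$ and $V_z$, and between a class of $V_y$ and a class of $V_z$ there are either all possible edges or none. So the signatures of colourings of $V_y$ and $V_z$ determine the signature of their union, and we can proceed as in Lemma~\ref{lem:dp}.
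\end{proof}

The passage to $G^*$ works equally well when $G$ is a hypergraph, so Theorem~\ref{thm:main} applies to carvings of hypergraphs too. There the weights have to stay on the hyperedges, since edge-tangles of hypergraphs need not be decided by vertex weights~\cite{EKT}.

Finally, our results have no counterparts for decompositions along a path, unless $\mathrm P=\mathrm{NP}$. Cutwidth is NP-hard already for trees with polynomially bounded edge multiplicities~\cite{MS}, and path-width is NP-hard for distance-hereditary graphs~\cite{KBMK}, which have rank-width at most $1$.

\end{document}
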